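\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\newcommand{\til}[1]{\widetilde{#1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Steinberg's spectral sequence]{Topology and monoid representations: a short proof of Steinberg's spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinberg constructed a spectral sequence for $\Ext$ over a monoid algebra, from a module inflated from the group completion to a module coinduced from a maximal subgroup. Its input is the homology of a classifying space or, for right p.p.\ monoids, of a poset of principal right ideals. We give a short proof of this theorem for all monoids and all commutative coefficient rings. Both forms of the spectral sequence are read off from one explicit resolution of the Sch\"utzenberger representation. No homotopy theory is needed, and in particular Quillen's Theorem~A is not used. The resolution also yields a version with no projectivity hypothesis and a version for induced modules with no finiteness hypothesis.
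\end{abstract}

\maketitle

\section{Introduction}
Representations of groups give rise to representations of a monoid $M$ in two ways. A module for the group completion $G(M)$ can be inflated to $M$, and a module for the maximal subgroup $G_e$ at an idempotent $e$ can be induced or coinduced to $M$. Extensions between modules of the two kinds are governed by the topology of the one-sided ideals of $M$.

Margolis, Saliola and Steinberg~\cite{MSS} used a special case of this principle to compute $\Ext$ between the simple modules of a left regular band; see also~\cite{Memoir}. The general case is the main theorem of Steinberg's paper~\cite[Theorem~4.7]{St1}. Let $K$ be a commutative ring, $V$ a $KG(M)$-module that is projective over $K$, and $W$ a $KG_e$-module. The theorem provides a spectral sequence
\[\Ext^p_{KG_e}(\til H_{q-1}(X,K),\Hom_K(V,W))\Rightarrow_p \Ext^n_{KM}(V,\Coind_e(W)),\]
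which collapses if $W$ is injective. Here $X$ is the classifying space of the category of elements of the right ideal $R(e)=\{x\in eM\mid xM\neq eM\}$. When $M$ is right p.p., for instance regular, one may instead take for $X$ the order complex of the poset of principal right ideals inside $R(e)$. Steinberg applied the theorem to monoids of affine transformations~\cite{St1} and to regular left duo monoids~\cite{St2}.

The earlier proofs known to us are the two in~\cite{St1}. The general one first reduces to $V=K$, by means of the Adams--Rieffel theorem~\cite{AR} and an isomorphism commuting $\Hom_K(V,-)$ with coinduction. A change of rings spectral sequence then leads to monoid homology, which is identified, following Nunes~\cite{Nunes}, with the homology of a pair of classifying spaces. The larger space of the pair is shown to be contractible, and the smaller one is replaced by the order complex using a consequence~\cite[Corollary~6.18]{MSS} of Quillen's Theorem~A~\cite{Quillen}. The second proof~\cite[Theorem~6.9]{St1} is limited to finite regular monoids over fields of good characteristic. It relies on the same reduction to $V=K$, on filtrations by induced modules and on a vanishing theorem for $\Ext$.

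Both of these arguments resolve the trivial module. We resolve instead the Sch\"utzenberger bimodule $KR_e=KeM/KR(e)$, which defines coinduction. In the right p.p.\ case the resolution is
\[\cdots\longrightarrow\bigoplus_{c_1\subseteq c_2}Kc_1\longrightarrow\bigoplus_{c_1}Kc_1\longrightarrow KeM\longrightarrow KR_e\longrightarrow 0,\]
where the $c_i$ run over the principal right ideals inside $R(e)$. It is exact because every element lies in a smallest principal right ideal. Tensoring over $KM$ with $V$ turns each summand into a copy of $V$, and what remains is the augmented chain complex of $X$ with coefficients in $V$. Thus the order complex appears directly, and there is no need to reduce to $V=K$ or to compare two spaces. The same formulas handle an arbitrary monoid. The whole proof consists of Proposition~\ref{p:res} and one double complex, and it uses no result of~\cite{St1} or~\cite{MSS}.

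The techniques are classical. Our resolution is the cone on a bar construction, or simplicial replacement~\cite[Chapter~XII]{BK}, and the double complex is of the kind used for change of rings in~\cite[Chapter~XVI]{CE}. The closest resolutions in the literature are the Mayer--Vietoris complexes of Sroka~\cite{Sroka} and Boyde~\cite[Section~2]{Boyde} for diagram algebras, and Janowicz's resolution of the group algebra of the general linear group over the algebra of the matrix monoid~\cite[Theorem~1.1]{Jan}. Those authors also check exactness one basis element at a time. Their complexes are indexed by the subsets of a cover by one-sided ideals, and projectivity comes from the intersections being generated by idempotents. Indexing by chains avoids any condition on intersections and makes the action of $G_e$ evident. Our contribution is the observation that such a resolution proves Steinberg's theorem in full.

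Section~\ref{s:prelim} fixes notation. The resolution is built in Section~\ref{s:res} and the theorem is proved in Section~\ref{s:main}. The last section, on which nothing else depends, gives two extensions.

\section{Groups and categories associated to monoids}\label{s:prelim}
Fix a commutative ring $K$ with unit, a monoid $M$ and an idempotent $e\in M$. Modules are left modules unless we say otherwise.

\subsection{Homological algebra}
We use the hom-tensor adjunction in two forms, each natural in all of its variables. Let $G$ be a group and $W$ a $KG$-module. If $B$ is a $KG$-$KM$-bimodule, then $M$ acts on $\Hom_{KG}(B,W)$ by $(m\varphi)(b)=\varphi(bm)$, and for any $KM$-module $U$,
\begin{equation}\label{eq:adj1}
\Hom_{KM}(U,\Hom_{KG}(B,W))\cong \Hom_{KG}(B\otimes_{KM}U,W).
\end{equation}
If $A,V$ are $KG$-modules, and $G$ acts diagonally on $A\otimes_K V$ and by conjugation on $\Hom_K(V,W)$, then
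\begin{equation}\label{eq:adj2}
\Hom_{KG}(A\otimes_K V,W)\cong \Hom_{KG}(A,\Hom_K(V,W)).
\end{equation}

A first quadrant double cochain complex $D^{p,q}$ has a spectral sequence converging to $H^{p+q}(\Tot D)$, whose $E_2$-page is obtained by taking cohomology first in $q$ and then in $p$~\cite[Section~5.6]{Weibel}. In particular, if each column $D^{p,\bullet}$ is a resolution of a module $A^p$, and the induced complex $A^\bullet$ is a resolution of $A$, then $\Tot D$ is a resolution of $A$.

\subsection{Inflated and coinduced modules}
The \emph{group completion} $M\to G(M)$ is the universal homomorphism from $M$ to a group. We view a $KG(M)$-module $V$ as a $KM$-module through this map, so that every element of $M$ acts bijectively on $V$. The \emph{maximal subgroup} $G_e$ is the group of units of $eMe$. Since $e$ acts on $V$ as the identity, $V$ is also a $KG_e$-module.

Let $R_e=\{x\in M\mid xM=eM\}$ and $R(e)=eM\setminus R_e$. The latter is a right ideal, possibly empty. As $g(eM)=eM$ for $g\in G_e$, left multiplication by $G_e$ preserves both $R_e$ and $R(e)$. The action on $R_e$ is free: if $gx=x$ and $xm=e$, then $g=gxm=xm=e$. Hence the \emph{Sch\"utzenberger representation} $KR_e=KeM/KR(e)$ is a $KG_e$-$KM$-bimodule that is free over $KG_e$, and \emph{coinduction}
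\[\Coind_e(W)=\Hom_{KG_e}(KR_e,W)\]
is an exact functor from $KG_e$-modules to $KM$-modules.

One calls $M$ \emph{right p.p.}\ if every principal right ideal is isomorphic, as a right $M$-set, to $fM$ for some idempotent $f$. Regular monoids have this property, because $xyx=x$ implies that $xy$ is idempotent and $xM=xyM$.

\subsection{Classifying spaces}
A \emph{$q$-string} in a small category $\mathscr C$ is a sequence
\[\sigma=(c_1\to c_2\to\cdots\to c_q)\]
of $q$ objects together with $q-1$ arrows joining them. There is a single $0$-string, the empty one. For $1\leq i\leq q$, the face $d_i\sigma$ is obtained by omitting $c_i$; the two arrows at $c_i$ are composed if both are present, and otherwise any arrow at $c_i$ is dropped. Let $C_q$ be the free $K$-module on the $q$-strings and put $d=\sum_{i=1}^q(-1)^{i-1}d_i$. This is the augmented chain complex of the nerve of $\mathscr C$, with degrees raised by one. It therefore computes the reduced homology of the classifying space~\cite[Section~16]{May}:
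\begin{equation}\label{eq:nerve}
H_q(C_\bullet)\cong \til H_{q-1}(\mathcal B\mathscr C,K),
\end{equation}
naturally in $\mathscr C$. As in~\cite{St1}, the empty space has reduced homology $K$, concentrated in degree $-1$. The classifying space of a poset $P$ is its order complex $\Delta(P)$.

A right ideal $R$ of $M$ determines two categories. The \emph{category of elements} $R\rtimes M$ has object set $R$ and an arrow $(x,m)\colon xm\to x$ for each $x\in R$ and $m\in M$, with composition $(x,m)(xm,n)=(x,mn)$. The poset $\Omega(R)=\{xM\mid x\in R\}$ is ordered by inclusion. If $R$ is $eM$ or $R(e)$, then $G_e$ acts on these categories by $g(x,m)=(gx,m)$ and $g(xM)=gxM$.

\section{A resolution of the Sch\"utzenberger representation}\label{s:res}
We treat two cases at once. Each comes with a category $\mathscr D$, a full subcategory $\mathscr C$, and an object $[x]$ of $\mathscr D$ for every $x\in eM$.
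\begin{enumerate}[label=(\Alph*)]
\item $M$ is arbitrary, $\mathscr D=eM\rtimes M$, $\mathscr C=R(e)\rtimes M$ and $[x]=x$.
\item $M$ is right p.p., $\mathscr D=\Omega(eM)$, $\mathscr C=\Omega(R(e))$ and $[x]=xM$.
\end{enumerate}
In both cases $x\mapsto[x]$ extends to a $G_e$-equivariant functor $eM\rtimes M\to\mathscr D$, so there is a canonical arrow $[xm]\to[x]$ for each $x\in eM$ and $m\in M$. Let $C_\bullet$ be the complex of strings in $\mathscr C$.

A \emph{pointed $q$-string}
\[(x\to\sigma)=(x\to c_1\to\cdots\to c_q)\]
consists of an element $x\in eM$, a $q$-string $\sigma$ in $\mathscr C$ and, if $q\geq 1$, an arrow $[x]\to c_1$ of $\mathscr D$. Let $F_q$ be the free $K$-module on the pointed $q$-strings; in particular, $F_0=KeM$. Put $d=\sum_{i=1}^q(-1)^{i-1}d_i$, where $d_i$ omits $c_i$ as before. The element $x$ is never omitted. Since $d_id_j=d_{j-1}d_i$ for $i<j$, we have $d^2=0$.

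The group $G_e$ acts on the left of pointed strings by acting on every entry and arrow. The monoid $M$ acts on the right by
\[(x\to\sigma)m=(xm\to\sigma),\]
where the new first arrow is the composite $[xm]\to[x]\to c_1$. These actions commute with each other and with the $d_i$. Thus $F_\bullet$ is a complex of $KG_e$-$KM$-bimodules.

\begin{Prop}\label{p:res}
The following hold in each of the cases \textup{(A)} and \textup{(B)}.
\begin{enumerate}
\item The projection $F_0\to KR_e$ makes $F_\bullet$ a resolution of $KR_e$.
\item Each $F_q$ is projective as a right $KM$-module.
\item For every $KG(M)$-module $V$, the map
\[\theta\colon F_\bullet\otimes_{KM}V\longrightarrow C_\bullet\otimes_K V,\qquad (x\to\sigma)\otimes v\longmapsto \sigma\otimes xv,\]
is an isomorphism of complexes of $KG_e$-modules.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $F'_\bullet$ be the subcomplex spanned by the pointed strings with $x\in R(e)$. An arrow from $[x]$ to an object of $\mathscr C$ forces $x\in R(e)$, because $R(e)$ is a right ideal. So $F'_q=F_q$ for $q\geq 1$, while $F'_0=KR(e)$. To prove (1), it is therefore enough to show that $F'_\bullet$ is exact. If $x\in R(e)$, then $[x]$ is an object of $\mathscr C$, and we may define $s\colon F'_q\to F'_{q+1}$ by
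\[s(x\to c_1\to\cdots\to c_q)=(x\xrightarrow{\,1\,}[x]\to c_1\to\cdots\to c_q).\]
Then $d_1s=\mathrm{id}$ and $d_{i+1}s=sd_i$ for $1\leq i\leq q$. Hence $ds+sd=\mathrm{id}$.

For a $q$-string $\sigma$, let $P_\sigma$ be the right $M$-set of pointed strings of the form $x\to\sigma$. Then $F_q=\bigoplus_\sigma KP_\sigma$ as a right $KM$-module. If $q=0$, then $P_\sigma=eM$. If $q\geq 1$, then in case (A) we have $P_\sigma\cong M$, since the arrows into $c_1$ are the pairs $(c_1,m)$ with $m\in M$. In case (B), $P_\sigma$ is isomorphic to the principal right ideal $c_1$. So $P_\sigma$ is always isomorphic to $fM$ for some idempotent $f$. As $KfM$ is a direct summand of $KM$, this gives (2).

The map $\theta$ is well defined, since $(x\to\sigma)m\otimes v$ and $(x\to\sigma)\otimes mv$ both go to $\sigma\otimes xmv$. It commutes with each $d_i$ because $d_i$ leaves $x$ unchanged, and with each $g\in G_e$ because $g\sigma\otimes gxv=g(\sigma\otimes xv)$. It remains to show that $\theta$ maps each summand $KP_\sigma\otimes_{KM}V$ bijectively to $\sigma\otimes V$. Choose a generator $a=(x\to\sigma)$ of the cyclic $M$-set $P_\sigma$. In the sequence
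\[V\xrightarrow{\ v\mapsto a\otimes v\ }KP_\sigma\otimes_{KM}V\xrightarrow{\ \theta\ }\sigma\otimes V,\]
the first map is surjective. The composite $v\mapsto\sigma\otimes xv$ is bijective, because $x$ acts bijectively on $V$. Both maps are therefore bijective.
\end{proof}

\section{The spectral sequence}\label{s:main}
We can now prove~\cite[Theorem~4.7]{St1}.

\begin{Thm}[Steinberg]\label{t:main}
Let $e$ be an idempotent of a monoid $M$ and let $K$ be a commutative ring. Suppose that $V$ is a $KG(M)$-module that is projective over $K$ and that $W$ is a $KG_e$-module. Let $X=\mathcal B(R(e)\rtimes M)$ or, if $M$ is right p.p., let $X$ be either this space or $\Delta(\Omega(R(e)))$.
\begin{enumerate}
\item There is a first quadrant spectral sequence with
\[E_2^{p,q}=\Ext^p_{KG_e}(\til H_{q-1}(X,K),\Hom_K(V,W))\]
converging to $\Ext^{p+q}_{KM}(V,\Coind_e(W))$.
\item If $W$ is injective, then for every $n\geq 0$,
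\[\Ext^n_{KM}(V,\Coind_e(W))\cong \Hom_{KG_e}(\til H_{n-1}(X,K),\Hom_K(V,W)).\]
\end{enumerate}
\end{Thm}
\begin{proof}
Write $G=G_e$, and take $C_\bullet$ and $F_\bullet$ from whichever case of Section~\ref{s:res} has $\mathcal B\mathscr C=X$. Choose an injective resolution $W\to I^\bullet$ over $KG$, and consider the double complex of $KM$-modules
\[J^{p,q}=\Hom_{KG}(F_q,I^p).\]
By \eqref{eq:adj1}, the functor $\Hom_{KM}(-,J^{p,q})$ is isomorphic to $\Hom_{KG}(F_q\otimes_{KM}-,I^p)$. The latter is exact by Proposition~\ref{p:res}(2), so $J^{p,q}$ is injective. By Proposition~\ref{p:res}(1) and the injectivity of $I^p$, the column $J^{p,\bullet}$ is a resolution of $\Coind_e(I^p)$. Since coinduction is exact, $\Coind_e(I^\bullet)$ is a resolution of $\Coind_e(W)$. Thus $\Tot J$ is an injective resolution of $\Coind_e(W)$.

It follows that $\Ext^\bullet_{KM}(V,\Coind_e(W))$ is the total cohomology of the double complex
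\begin{align}
\Hom_{KM}(V,J^{p,q})&\cong \Hom_{KG}(F_q\otimes_{KM}V,I^p)\notag\\
&\cong \Hom_{KG}(C_q\otimes_K V,I^p)\label{eq:middle}\\
&\cong \Hom_{KG}(C_q,\Hom_K(V,I^p)),\label{eq:last}
\end{align}
where we used \eqref{eq:adj1}, Proposition~\ref{p:res}(3) and \eqref{eq:adj2}, in that order.

As $V$ is projective over $K$, the functors $\Hom_K(V,-)$ and $-\otimes_K V$ are exact. Exactness of the first shows that $\Hom_K(V,I^\bullet)$ is a resolution of $\Hom_K(V,W)$. Exactness of the second, with \eqref{eq:adj2}, shows that its terms are injective $KG$-modules. The cohomology of \eqref{eq:last} in $q$ is therefore $\Hom_{KG}(H_q(C_\bullet),\Hom_K(V,I^p))$, and the cohomology of this in $p$ is $\Ext^p_{KG}(H_q(C_\bullet),\Hom_K(V,W))$. In view of \eqref{eq:nerve}, this proves (1). If $W$ is injective, take $I^\bullet$ to be $W$ in degree $0$. Then only the column $p=0$ is present, and (2) follows.
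\end{proof}

The form most often used in applications is~\cite[Corollary~4.8(3),(4)]{St1}. Write $V^*$ for the contragredient of $V$.

\begin{Cor}
In Theorem~\ref{t:main}, suppose that $M$ is finite, that $K$ is a field in which $|G_e|\neq 0$, and that $V$ is finite dimensional. Then for every $n\geq 0$,
\[\Ext^n_{KM}(V,\Coind_e(W))\cong \Hom_{KG_e}(\til H_{n-1}(X,K),V^*\otimes_K W).\]
\end{Cor}
\begin{proof}
Maschke's theorem makes $W$ injective, and $\Hom_K(V,W)\cong V^*\otimes_K W$ as $KG_e$-modules.
\end{proof}

\begin{Rmk}
For right p.p.\ monoids, the two choices of $X$ are homotopy equivalent~\cite[Corollary~6.18]{MSS}. Our argument neither uses nor reproves this. It does recover the homological consequence: by Proposition~\ref{p:res} with $V=K$, either choice gives $\til H_{q-1}(X,K)\cong\Tor_q^{KM}(KR_e,K)$ as $KG_e$-modules.
\end{Rmk}

\section{Arbitrary coefficients and induced modules}
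The projectivity of $V$ entered only in the last paragraph of the proof of Theorem~\ref{t:main}. It can be dispensed with if $V$ is moved into the coefficients of the homology. We let $G_e$ act on $\til H_{q-1}(X,V)=H_q(C_\bullet\otimes_K V)$ through the diagonal action.

\begin{Thm}
Let $M$, $e$, $K$, $W$ and $X$ be as in Theorem~\ref{t:main}. For every $KG(M)$-module $V$, there is a spectral sequence
\[\Ext^p_{KG_e}(\til H_{q-1}(X,V),W)\Rightarrow_p\Ext^n_{KM}(V,\Coind_e(W)).\]
\end{Thm}
\begin{proof}
Use \eqref{eq:middle} in place of \eqref{eq:last}. Its cohomology in $q$ is $\Hom_{KG_e}(\til H_{q-1}(X,V),I^p)$, as $I^p$ is injective.
\end{proof}

We turn to induced modules. Let $L_e$, $L(e)$ and $KL_e$ denote $R_e$, $R(e)$ and $KR_e$ formed in the opposite monoid $M^{op}$. Then $KL_e$ is a $KM$-$KG_e$-bimodule, free over $KG_e$, and one puts $\Ind_e(W)=KL_e\otimes_{KG_e}W$. Steinberg treats these modules by vector space duality~\cite[Corollary~4.9]{St1}, assuming that $M$ is finite, that $K$ is a field and that the modules are finite dimensional. With the resolution available, none of these assumptions is needed.

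Let $Y$ be a space allowed as $X$ in Theorem~\ref{t:main} for the monoid $M^{op}$. The group $G_e$ acts on the right of $Y$, and hence on the left of $\til H^{q-1}(Y,V)$ by the formula $(g\varphi)(\sigma)=g\varphi(\sigma g)$ on cochains.

\begin{Thm}
For every $KG(M)$-module $V$ and every $KG_e$-module $W$, there is a spectral sequence
\[\Ext^p_{KG_e}(W,\til H^{q-1}(Y,V))\Rightarrow_p\Ext^n_{KM}(\Ind_e(W),V).\]
\end{Thm}
\begin{proof}
Write $G=G_e$ and form $C_\bullet$ and $F_\bullet$ for $M^{op}$. By Proposition~\ref{p:res}, $F_\bullet$ is a resolution of $KL_e$ by $KM$-$KG$-bimodules that are projective over $KM$. Let $Q_\bullet\to W$ be a projective resolution over $KG$. Each $F_q\otimes_{KG}Q_p$ is a summand of a direct sum of copies of $F_q$, and so is projective over $KM$. Moreover, $F_\bullet\otimes_{KG}Q_p$ resolves $\Ind_e(Q_p)$ and $\Ind_e(Q_\bullet)$ resolves $\Ind_e(W)$. Hence $\Tot(F_\bullet\otimes_{KG}Q_\bullet)$ is a projective resolution of $\Ind_e(W)$.

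Define $\Hom_K(C_\bullet,V)\to\Hom_{KM}(F_\bullet,V)$ by sending $\varphi$ to the homomorphism $(x\to\sigma)\mapsto x\varphi(\sigma)$. This is a $G$-equivariant cochain map, and in each degree it is a product of maps $V\to\Hom_{KM}(KP_\sigma,V)$. Evaluation at a generator $x\to\sigma$ of $P_\sigma$ is an injection $\Hom_{KM}(KP_\sigma,V)\to V$, and the composite of the two maps is the bijection $v\mapsto xv$. So the cochain map is an isomorphism, and
\begin{align*}
\Hom_{KM}(F_q\otimes_{KG}Q_p,V)&\cong\Hom_{KG}(Q_p,\Hom_{KM}(F_q,V))\\
&\cong\Hom_{KG}(Q_p,\Hom_K(C_q,V)).
\end{align*}
Since $Q_p$ is projective, the cohomology of this double complex in $q$ is $\Hom_{KG}(Q_p,\til H^{q-1}(Y,V))$. Taking cohomology in $p$ gives the stated $E_2$-page.
\end{proof}

\end{document}
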